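\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}
\title{Prime Constellations on Super-Apollonian Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Super-Apollonian continued fraction map acts as a shift on the circles of an Apollonian packing. We study the prime curvatures along its orbits in a bounded primitive integral packing. Given $m$ and $\varepsilon$, we find a constant $K$ such that every set of admissible primes of relative density $\varepsilon$ contains the curvatures of $m$ circles lying within $K$ steps of one another on an orbit. No hypothesis is made on the distribution of the set, and $K$ does not depend on the packing. This gives a local-global theorem for prime constellations: all but a proportion $\varepsilon$ of the admissible primes belong to a prime $m$-tuple of bounded length. The proof combines the Maynard--Tao sieve with the circle method over a thin family of binary quadratic forms and the restriction theorem for the primes.
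\end{abstract}

\maketitle

\section{Introduction}

This paper brings together the dynamics of Apollonian circle packings, the arithmetic of their curvatures, and the theory of small gaps between primes.

The dynamics is that of Chaubey, Fuchs, Hines and Stange \cite{CFHS}, whose Super-Apollonian continued fraction algorithm is a piecewise M\"obius map of the plane. Suitably conjugated, it preserves a given Apollonian packing $\mc P$, and there it is easy to describe. Each circle of $\mc P$ is the image of one of four root circles under a reduced word in four inversions, and the map, which we call $T$, erases the first letter of the word. Thus a circle $C$ has an orbit $C,TC,T^2C,\dots$ leading back to the root. We write $\kappa(C)$ for the curvature of $C$. Throughout, $\mc P$ is bounded, integral and primitive.

The arithmetic study of curvatures was begun by Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY}, and it has two main themes: which integers occur, and how primes occur. An integer is \emph{admissible} if it is congruent modulo $24$ to a curvature of $\mc P$. Sarnak \cite{Sa} observed that the circles tangent to a fixed circle have as curvatures the values of a shifted binary quadratic form. He deduced from a theorem of Iwaniec that there are infinitely many prime circles, and infinitely many tangent pairs of them. Using families of these forms, Bourgain and Fuchs \cite{BF} showed that a positive proportion of the integers are curvatures, and Bourgain \cite{Bo2} did the same for the primes. Bourgain and Kontorovich \cite{BK} proved that almost every admissible integer, and almost every admissible prime, is a curvature. The exceptions can be infinite in number, as Haag, Kertzer, Rickards and Stange discovered \cite{HKRS}. For conjectures and results on configurations of prime circles, see \cite{FS,FFH}.

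These methods find one prime at a time. To obtain a tangent pair, for instance, one fixes a prime circle and then searches among its infinitely many neighbors, so that the word joining the two circles has unbounded length. The prime tuple conjecture of Bourgain, Gamburd and Sarnak \cite{BGS} asks instead for several \emph{fixed} functions on an orbit to be prime at the same point.

Over the integers, the theorems of Zhang \cite{Zh}, Maynard \cite{Ma1} and Tao (see \cite{Po}) give $m$ primes within a bounded number of steps of the map $n\mapsto n+1$. We prove such a theorem for the map $T$, and we prove it inside an arbitrary dense set of primes.

\begin{theorem}\label{thm:main}
For every integer $m\ge 1$ and every $0<\varepsilon<1$ there is an integer
\[
K=K(m,\varepsilon)\le \exp\exp\big(O(m\varepsilon^{-2})\big)
\]
with the following property. Let $\mc P$ be a bounded primitive integral Apollonian packing, let $N$ be sufficiently large in terms of $\mc P$, $m$ and $\varepsilon$, and let $S$ be any set of at least $\varepsilon\pi(N)$ admissible primes not exceeding $N$. Then there is a circle $C\in\mc P$ with $\kappa(C)\in S$ for which the sequence
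\[
\kappa(C),\ \kappa(TC),\ \dots,\ \kappa(T^KC)
\]
contains $m$ distinct elements of $S$. In fact there are at least $N^{1+\eta}$ such circles, where $\eta=10^{-7}$.
\end{theorem}

By an \emph{$(m,K)$-constellation} we mean $m$ circles with distinct prime curvatures, all lying in one orbit segment $C,TC,\dots,T^KC$. Applying Theorem \ref{thm:main} to the set of admissible primes which occur in no such constellation gives a local-global statement.

\begin{cor}\label{cor:lg}
For all large $N$, fewer than $\varepsilon\pi(N)$ admissible primes up to $N$ fail to occur as a curvature in an $(m,K(m,\varepsilon))$-constellation. In particular, if $K(p)\to\infty$ arbitrarily slowly, then almost every admissible prime $p$ occurs in an $(m,K(p))$-constellation.
\end{cor}

The case $m=1$ is the qualitative form of the theorem of Bourgain and Kontorovich on primes. For $m\ge2$ the corresponding statements about $n\mapsto n+1$ are false. By Brun's sieve, the primes lying within a bounded distance of another prime have relative density zero. Accordingly, the known theorems on bounded gaps in subsets of the primes, such as \cite{Ma2}, assume a Bombieri--Vinogradov theorem for the subset.

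We also obtain tuples of the kind predicted in \cite{BGS}, again inside any dense set of primes. Oriented circles, in augmented curvature-center coordinates, are the real points of an irreducible affine quadric $\mc X\subset\CC^4$.

\begin{cor}\label{cor:zariski}
Let $S$ be a set of admissible primes of positive upper density in the primes, and let $m\ge1$. There are M\"obius symmetries $h_1,\dots,h_m$ of $\mc P$ such that the circles $C\in\mc P$ for which $\kappa(h_1C),\dots,\kappa(h_mC)$ are distinct elements of $S$ are Zariski dense in $\mc X$.
\end{cor}

Here is the idea of the proof. Near a parabolic fixed point, an orbit of $T$ contains many circles $g_1C,\dots,g_kC$ of nearly equal size. If $C$ runs over the circles tangent to a fixed circle $F$, their curvatures are $k$ quadratic polynomials in two variables, and we weight $C$ by the Maynard--Tao sieve for these polynomials. For one $F$ the values form a sparse set, which $S$ could avoid. We therefore let $F$ vary. There are many more circles of curvature about $H$ than integers of that size, because the residual set has dimension greater than one. We show that for this reason each curvature $\kappa(g_iC)$ remains spread over the integers \emph{after} the sieve weights have been imposed. An arbitrary set $S$ then receives its share of the weight, and the sieve applies.

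On the minor arcs we use Kloosterman's method for a family of shifted forms, as in \cite{Bo2,BK}, and we build the family from two levels of tangencies, as in \cite{BF}. On the major arcs no prime number theorem is available for $S$. Its place is taken by Bourgain's restriction theorem for the primes, which Green \cite{Gr} used to study their dense subsets. To apply it we prove a mean square estimate for the sieve-weighted singular series which loses no logarithms.

Section \ref{sec:back} collects what we need about packings and chooses the symmetries $g_j$. Section \ref{sec:family} constructs the family of circles and the weights. The circle method is carried out in Section \ref{sec:circle}, and the singular series is studied in Section \ref{sec:series}. Section \ref{sec:proofs} completes the proofs and describes what is left open.

\section{Quadruples and the shift map}\label{sec:back}

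\subsection{The shift on circles}

A \emph{Descartes configuration} is an ordered quadruple of mutually tangent circles of $\mc P$. Its curvatures $(a,b,c,d)$ are coprime integers satisfying
\begin{equation}\label{eq:descartes}
2(a^2+b^2+c^2+d^2)=(a+b+c+d)^2 .
\end{equation}
Up to order, any two configurations are joined by a sequence of \emph{swaps}, such as $d\mapsto 2(a+b+c)-d$. We refer to \cite{GLMWY,CFHS} for the basic geometry.

Fix a root configuration $C_1,\dots,C_4$. Let $\Delta_i$ be the closed curvilinear triangle bounded by the three circles $C_j$ with $j\ne i$ and not containing $C_i$. Let $\mf s_i$ be the inversion in the circle through the vertices of $\Delta_i$. The group $\Gamma=\langle \mf s_1,\dots,\mf s_4\rangle$ preserves $\mc P$, and $\mf s_i\Delta_j\subset\Delta_i$ for $j\neq i$. Every circle other than the four root circles lies in exactly one triangle, and we set
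\[
TC=\mf s_iC\quad\text{if } C\subset\Delta_i,\qquad TC_j=C_j .
\]
Up to a M\"obius change of coordinates, this is the action on $\mc P$ of either of the maps $T_A$, $T_B$ of \cite{CFHS}.

Each non-root circle is inscribed in a triangle formed by three circles which are at least as large, its \emph{parents}, and all its other neighbors are smaller. Together with its parents it forms its \emph{birth configuration}. Each $g\in\Gamma$ maps the compact residual set of $\mc P$ onto itself, so it is bi-Lipschitz there, and $|\kappa(gC)|\asymp_g|\kappa(C)|$.

The number of circles of curvature at most $R$ is asymptotic to $c_{\mc P}R^\delta$ \cite{KO}, where $\delta>1.3$ \cite{Boyd}. Applying $\mf s_1$ to the circles outside $\Delta_1$, we see that
\begin{equation}\label{eq:count}
\text{there are $\gg R^{1.3}$ circles in $\Delta_1$ of curvature $\asymp R$.}
\end{equation}

\begin{lemma}\label{lem:24}
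Every Descartes configuration has two even and two odd curvatures, and the unordered pair of odd residues modulo $8$ is the same for all configurations. Every configuration has at least two curvatures prime to $3$, and all the curvatures of $\mc P$ prime to $3$ are congruent modulo $3$.
\end{lemma}

\begin{proof}
This is well known, and the proof is short. By \eqref{eq:descartes} the number of odd entries is even. It is not four, since the left side would then be $8$ modulo $16$. We may rewrite \eqref{eq:descartes} as $(a+b+c-d)^2=4(ab+bc+ca)$. If $d$ is odd, then $ab+bc+ca$ is even, so $4\mid a+b+c-d$ and a swap changes $d$ by a multiple of $8$.

If $n$ entries are prime to $3$, then $2n\equiv(a+b+c+d)^2 \pmod 3$. This forces $n\in\{2,3\}$, and forces those entries to be congruent. Two configurations related by a swap share one such entry.
\end{proof}

\subsection{The circles tangent to a fixed circle}

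We identify a circle with its vector of augmented curvature-center coordinates, on which M\"obius transformations act linearly. Let $(F,F_1,F_2,F_3)$ be a Descartes configuration. The circles of $\mc P$ tangent to $F$ are
\begin{equation}\label{eq:petal}
F[x]=(F+F_1)x_1^2+(F+F_1+F_2-F_3)x_1x_2+(F+F_2)x_2^2-F,
\end{equation}
where $x\in\ZZ^2$ is primitive and is determined up to sign. This is Sarnak's observation \cite{Sa}; it becomes the usual description of the Ford circles when $F$ is moved to the real line. If $x,x'$ is a basis of $\ZZ^2$, then $(F,F[x],F[x'],F[x-x'])$ is a configuration. Every configuration beginning with $F$ arises in this way, and changing the configuration changes the variable in \eqref{eq:petal} by an element of $\operatorname{GL}_2(\ZZ)$.

If the configuration has curvatures $(a,b,c,d)$, then $\kappa(F[x])=f(x)-a$, where
\[
f(x)=(a+b)x_1^2+(a+b+c-d)x_1x_2+(a+c)x_2^2 .
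\]
This form is positive definite, with even middle coefficient and discriminant $-4a^2$. It is primitive: an odd prime dividing its coefficients would divide $a$, and hence all four curvatures, while $a+b$ and $a+c$ are not both even by Lemma \ref{lem:24}. Completing the square shows that for every prime $p$,
\begin{equation}\label{eq:diag}
f\ \text{ is equivalent over $\ZZ_p$ to }\ \lambda(x_1^2+a^2x_2^2)\ \text{ for some } \lambda\in\ZZ_p^\times .
\end{equation}
A residue modulo $p^s$ has at most $4p^{\lfloor s/2\rfloor}$ square roots. Hence, for $x$ uniformly distributed modulo $p^s$ and any $n$,
\begin{equation}\label{eq:roots}
\PP\big(f(x)\equiv n \bmod p^s\big)\le 4p^{-\lceil s/2\rceil}.
\end{equation}

\subsection{Orbits near a parabolic point}\label{sec:tuple}

Let $k$ be a large integer, and put
\[
M=8\prod_{2<p\le k^3}p,\qquad \mf u=\mf s_3\mf s_4,\qquad g_j=\mf u^{\,t_0+2jM},\qquad \kappa_j(C)=\kappa(g_jC)\qquad(1\le j\le k).
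\]
The integer $t_0$ is chosen, once and for all, large enough for the next lemma.

\begin{lemma}\label{lem:tuple}
If $t_0$ is sufficiently large, then the following hold.
\begin{enumerate}
\item For $C\subset\Delta_1$ and $j'\le j$, we have $T^{4(j-j')M}g_jC=g_{j'}C$.
\item For $C\subset\Delta_1$, we have $\kappa_1(C)<\kappa_2(C)<\dots<\kappa_k(C)\le2\kappa_1(C)$.
\item For all $C\in\mc P$, the integers $\kappa_1(C),\dots,\kappa_k(C)$ are congruent modulo $M$.
\item All but finitely many primes $p$ have the following property: for $i\ne j$ and every Descartes configuration, the quadruples of values of $\kappa_i$ and $\kappa_j$ are not proportional modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions $\mf s_i\Delta_j\subset\Delta_i$ give $T^2\mf u^sC=\mf u^{s-1}C$ for $s\ge1$, which proves (1). The map $\mf u$ is parabolic, and its fixed point $z_0=C_1\cap C_2$ lies outside the compact set $\Delta_1$. For some $\tau\ne0$ we have $|(\mf u^s)'(z)|^{-1}=|1+s\tau(z-z_0)|^2$. Uniformly on $\Delta_1$, this quantity is strictly increasing for large $s$ and is asymptotic to $s^2|\tau(z-z_0)|^2$. Comparing circumferences gives (2).

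Since $\mf u$ acts on coordinates by a matrix with $(\mf u-1)^3=0$, the function $s\mapsto\kappa(\mf u^sC)$ is an integer-valued polynomial of degree at most two. Its coefficients lie in $\frac12\ZZ$, and (3) follows.

Finally, the quadruples of $\kappa_i$ and $\kappa_j$ on the root configuration are primitive integer vectors. If they were proportional, then $\kappa_i=\pm\kappa_j$ on $\mc P$, contrary to (2). So they are proportional modulo only finitely many primes. Passing to another configuration multiplies both by the same element of $\operatorname{GL}_4(\ZZ)$.
\end{proof}

We call a prime \emph{regular} if it is odd and has the property in (4). Given a circle $F\subset\Delta_1$, we use its birth configuration in \eqref{eq:petal} and write
\[
L_j(x)=\kappa_j(F[x])=f_j(x)-a_j,\qquad a_j=\kappa_j(F).
\]
Here $f_j$ is the form attached to the circle $g_jF$. All but finitely many of the circles $F[x]$ lie in $\Delta_1$, so Lemma \ref{lem:tuple}(2) gives, on letting $x\to\infty$ in each direction,
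\begin{equation}\label{eq:compare}
a_1\le a_j\le2a_1,\qquad f_1\le f_j\le 2f_1 .
\end{equation}

\begin{lemma}\label{lem:conics}
Let $p$ be an odd prime and let $\chi(p)=\left(\frac{-1}{p}\right)$. The following hold over $\mathbb F_p$.
\begin{enumerate}
\item The equation $L_i(x)=b$ has at most $2p$ solutions. If $a_i\neq0$ and $b\ne-a_i$, it has $p-\chi(p)$ solutions. The equation $L_i(x)=0$ always has $p+O(1)$ solutions.
\item If $p$ is regular and $j\ne i$, then $L_i(x)=L_j(x)=0$ has at most four solutions.
\item If $a_i\ne0$ and $b\notin\{0,-a_i,-2a_i\}$, then $L_i(x)=b$, $L_j(x)=0$ has at most four solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, the curve $L_i=b$ is a smooth conic if $a_i\neq0$ and $b\ne-a_i$, and $L_i=0$ is a double line if $a_i=0$. This gives (1). It also shows that in (2) and (3) the two curves have a common component only if their equations are proportional. In (2) this is excluded by regularity. In (3), the identity $L_j=\lambda(L_i-b)$ gives $a_j=\lambda(a_i+b)$ from the constant terms and $a_j^2=\lambda^2a_i^2$ from the discriminants, so that $b\in\{0,-2a_i\}$. Now apply B\'ezout's theorem.
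\end{proof}

\section{A weighted family of circles}\label{sec:family}

Put $\theta=10^{-6}$. We will deduce our results from the following proposition.

\begin{prop}\label{prop:main}
There is an absolute constant $A$ such that the following holds whenever $m\ge1$, $0<\varepsilon<1$, $\log k\ge Am\varepsilon^{-2}$, and $N$ is large in terms of $\mc P$ and $k$. Let $c$ be an admissible residue prime to $24$, and let $S\subset[N,2N]$ be a set of primes congruent to $c$ modulo $24$ with $\sum_{p\in S}\log p\ge\varepsilon N$. Then at least $N^{1+\theta/4}$ circles $C\subset\Delta_1$ satisfy $\kappa_j(C)\in S$ for at least $m$ values of $j$. These circles may be taken outside any given proper subvariety of $\mc X$, if $N$ is also large in terms of the subvariety.
\end{prop}

From now on, implied constants may depend on $\mc P$ and $k$ unless they are called absolute.

\subsection{The circles}

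Set
\[
R=N^\theta,\qquad Y=R^{50},\qquad H=RY^2=R^{101},\qquad X=(N/H)^{1/2},\qquad Q=N^{1/100}.
\]
By \eqref{eq:count} we may choose a set $\mc G$ of $\gg R^{1.3}$ circles in $\Delta_1$ of curvature $\asymp R$. Let $\mc F$ be the family of circles
\[
F=G[y],\qquad G\in\mc G,\qquad y\in[Y,2Y]^2\ \text{primitive},
\]
indexed by the pairs $(G,y)$. The form attached to the birth configuration of $G$ has coefficients $O(R)$ and determinant $\asymp R^2$, so its value at $y$ is $\asymp R|y|^2$. Hence $F\subset\Delta_1$ and $\kappa(F)\asymp H$. Since $G$ is a parent of $F$, a circle occurs at most three times in $\mc F$. The same reasoning applies to the forms attached to $F$, and we have
\begin{equation}\label{eq:sizes}
|\mc F|\gg HR^{0.3},\qquad a_j\asymp H,\qquad f_j(x)\asymp H|x|^2 .
\end{equation}

We write $\EE_F$ and $\PP_F$ for the uniform average and probability on $\mc F$. If $f$ is one of our forms, with first coefficient $v$, then $vf(x)$ is the sum of the squares of two independent integral linear forms. So $f$ represents each integer of size $N^{O(1)}$ at most $N^{o(1)}$ times. Applying this to $a_j=\kappa_j(G[y])$ as a function of $y$ gives, for all positive integers $n$ and $e$,
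\begin{equation}\label{eq:crude}
\PP_F(a_j=n)\le N^{o(1)}Y^{-2},\qquad \PP_F(e\mid a_j)\le N^{o(1)}R/e .
\end{equation}

\subsection{The weights}

Let $\Phi$ be a smooth compactly supported real function on $\RR^k$ which vanishes at the points of $[0,\infty)^k$ with $t_1+\dots+t_k\ge1$. Put
\[
I=\int_{[0,\infty)^k}(\partial_1\cdots\partial_k\Phi)^2,\qquad
J_i=\int_{[0,\infty)^{k-1}}\Big(\prod_{j\ne i}\partial_j\Phi\Big|_{t_i=0}\Big)^2 .
\]
For $k$ larger than an absolute constant, we can and do choose $\Phi$ so that $I>0$ and
\begin{equation}\label{eq:maynard}
J_1+\dots+J_k\ge\tfrac12(\log k)\,I .
\end{equation}
This is \cite[Proposition 4.3]{Ma1}: take $(-1)^k\partial_1\cdots\partial_k\Phi$ to be a smooth approximation, supported in the simplex, to Maynard's function.

Let $w$ be a large integer and let $W=w!$. We choose $w$ after $k$ and before $N$. Let $\iota(x)$ be the indicator function of $\gcd(x_1,x_2,W)=1$, and define
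\[
\nu_F(x)=\iota(x)\Bigg(\sum_{d_1\mid L_1(x),\,\dots,\,d_k\mid L_k(x)}\mu(d_1)\cdots\mu(d_k)\,
\Phi\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_k}{\log R}\Big)\Bigg)^2 .
\]
Let $\nu_F^{(i)}$ be the same expression with the restriction $d_i=1$. The two functions agree when $L_i(x)$ is a prime larger than $R$. On expanding the square, we see that
\begin{equation}\label{eq:classes}
\parbox{0.8\textwidth}{each of $\nu_F$, $\nu_F^{(i)}$ is a linear combination, with bounded coefficients, of $O_w(R^7)$ indicator functions of residue classes in $\ZZ^2$ to moduli $d\le WR^2$.}
\end{equation}
In particular they are periodic. We write $\EE_x$ for the mean of a periodic function on $\ZZ^2$.

Fix a smooth function $V:\RR\to[0,1]$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,3]$. Give the pair $(F,x)\in\mc F\times\ZZ^2$ the weight
\[
\omega(F,x)=\frac{a_1}{\pi|\mc F|}\,V\Big(\frac{f_1(x)}N\Big)\,\nu_F(x).
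\]
It is supported on $|x|\asymp X$. In that range the divisor bound gives $\nu_F,\nu_F^{(i)}\le N^{o(1)}$, so
\begin{equation}\label{eq:pointwise}
\omega(F,x)\le N^{o(1)}H/|\mc F| .
\end{equation}
Let $\rho(n)=\one_S(n)\log n$ and $\widehat\rho(\alpha)=\sum_n\rho(n)e(\alpha n)$, where $e(\alpha)=e^{2\pi i\alpha}$. Our task is to compare
\[
Z=\sum_{F,x}\omega(F,x)\qquad\text{and}\qquad Z_i=\sum_{F,x}\omega(F,x)\,\rho(L_i(x)).
\]

\section{The circle method}\label{sec:circle}

Fix $i$ and write $L,f,a$ for $L_i,f_i,a_i$. The same objects for a second circle $F'$ are $L',f',a'$. In this section constants may also depend on $w$. Define
\[
\sigma_F(r/q)=\EE_x\,\nu_F^{(i)}(x)\,e\big(rL(x)/q\big).
\]

\begin{prop}\label{prop:circle}
We have $Z=N\left(\int V\right)\EE_F\EE_x\nu_F+O(1)$, and
\[
Z_i=\sum_{q\le Q}\ \sumstar_{r \bmod q}\overline{\widehat\rho(r/q)}\ \EE_F\Big[\frac{a_1}{a}\,\sigma_F(r/q)\Big]+O(N^{1-\theta/10}),
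\]
where the star restricts the sum to $(r,q)=1$.
\end{prop}

The proof occupies the rest of the section. We begin from
\[
Z_i=\int_0^1\overline{\widehat\rho(\alpha)}\ \EE_FU_F(\alpha)\,d\alpha,\qquad
U_F(\alpha)=\frac{a_1}\pi\sum_xV\Big(\frac{f_1(x)}N\Big)\nu_F^{(i)}(x)\,e(\alpha L(x)).
\]
Let $\psi:\RR\to[0,1]$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. We split the integral using the function on $\RR/\ZZ$ given by
\[
\mf M(\alpha)=\sum_{q\le Q}\ \sumstar_{r\bmod q}\psi\Big(\frac NQ\Big(\alpha-\frac rq\Big)\Big).
\]
The summands have disjoint supports, so $0\le\mf M\le1$.

\subsection{Poisson summation}

For one of the residue classes in \eqref{eq:classes}, we have
\begin{equation}\label{eq:poisson}
\sum_{x\equiv x_0\,(d)}V\Big(\frac{f_1(x)}N\Big)e\Big(\Big(\frac rq+\beta\Big)L(x)\Big)
=\sum_{n\in\ZZ^2}\mc S(r,q,n)\,\mc I\Big(\beta,\frac n{qd}\Big),
\end{equation}
where
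\[
\mc S(r,q,n)=\frac1{(qd)^2}\sum_{\substack{x\bmod qd\\ x\equiv x_0\,(d)}}e\Big(\frac{rL(x)}q+\frac{n\cdot x}{qd}\Big),\qquad
\mc I(\beta,\xi)=\int_{\RR^2}V\Big(\frac{f_1(x)}N\Big)e(\beta L(x)-\xi\cdot x)\,dx .
\]
By repeated integration by parts, we may restrict \eqref{eq:poisson} to
\begin{equation}\label{eq:trunc}
|n|\le Rqd\,(X^{-1}+|\beta|HX),
\end{equation}
with an error $O(N^{-100})$. We also have
\begin{equation}\label{eq:bounds}
\mc I(\beta,\xi)\ll\frac{X^2}{1+N|\beta|},\qquad |\mc S(r,q,n)|\le\frac{2a}q\quad\text{for }(r,q)=1 .
\end{equation}
The first bound follows from the trivial bound and Parseval's formula, since the Fourier transform of $e(\beta f(x))$ has modulus $(2a|\beta|)^{-1}$ and that of $V(f_1(x)/N)$ has bounded $L^1$ norm. For the second, put $x=x_0+dy$ and square the sum. The Hessian of $d^2f$ has determinant $4a^2d^4$, so its kernel modulo $q$ has at most that many elements, and the sum over $y$ is at most $2ad^2q$.

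\subsection{The major arcs}

If $q\le Q$ and $|\beta|\le2Q/N$, then only $n=0$ satisfies \eqref{eq:trunc}. Therefore
\[
U_F(r/q+\beta)=\sigma_F(r/q)\int_\RR j_F(v)e(\beta v)\,dv+O(N^{-50}),
\]
where $j_F(v)\,dv$ is the image under $L$ of the measure $\frac{a_1}\pi V(f_1(x)/N)\,dx$. The ellipse $f(x)\le v$ has area $\pi v/a$. So $j_F(v)$ equals $a_1/a$ times an average of $V(f_1(x)/N)$ over the ellipse $f(x)=v+a$. By \eqref{eq:compare},
\[
j_F(v)=a_1/a\qquad\text{for }N\le v\le 2N .
\]
Moreover $j_F$ is supported on $v\asymp N$ and its $l$-th derivative is $O_l(N^{-l})$, so its Fourier transform is negligible for $|\beta|\ge Q/N$. Fourier inversion now shows that $\int\mf M\,\overline{\widehat\rho}\ \EE_FU_F$ equals the main term for $Z_i$ in Proposition \ref{prop:circle}, up to $O(1)$. The formula for $Z$ is the case $q=1$, $\beta=0$ of \eqref{eq:poisson}.

\subsection{The minor arcs}

We have $\int|\widehat\rho|^2\ll N\log N$. By the Cauchy--Schwarz inequality, it remains to prove that
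\begin{equation}\label{eq:minor}
\int_0^1(1-\mf M)\,|\EE_FU_F|^2\le N^{1+o(1)}R^{-0.3}.
\end{equation}
We expand the square and separate the pairs $(F,F')$ according to whether $a=a'$.

\begin{lemma}
The pairs with $a=a'$ contribute at most $N^{1+o(1)}R^{-0.3}$ to \eqref{eq:minor}.
\end{lemma}

\begin{proof}
Grouped by the value of $a$, these pairs give a sum of squares, so we may drop the factor $1-\mf M$. By Parseval's formula the contribution is then at most $N^{o(1)}H^2|\mc F|^{-2}$ times the number of quadruples $(F,x,F',x')$ with $|x|,|x'|\asymp X$, $a=a'$ and $f(x)=f'(x')$.

Fix $F$ and $x$, and write $x'=ex''$ with $x''$ primitive. Then $e^2\mid f(x)$, which leaves $N^{o(1)}$ choices for $e$. The circles $g_iF'$ and $g_iF'[x'']$ are tangent, with curvatures $a$ and $v-a$, where $v=f(x)/e^2$. Such a pair extends to a configuration whose form is $vx_1^2+2bx_1x_2+v'x_2^2$ with $0\le b<v$, and here $b^2+a^2=vv'$. The integer $b$ determines the four curvatures. Two configurations with the same curvatures differ by a Euclidean symmetry of $\mc P$, and there are finitely many of these.

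Let $\ell$ be the largest integer with $\ell\mid a$ and $\ell^2\mid f(x)$. The congruence $b^2\equiv-a^2\pmod v$ has at most $N^{o(1)}\ell$ solutions. By \eqref{eq:roots}, the number of quadruples is therefore at most
\[
N^{o(1)}\sum_F\sum_{\ell\mid a}\ell\cdot\#\{|x|\ll X:\ \ell^2\mid f(x)\}\le N^{o(1)}|\mc F|X^2 .
\]
The contribution is at most $N^{1+o(1)}H/|\mc F|$, and \eqref{eq:sizes} finishes the proof.
\end{proof}

\begin{lemma}
If $a\ne a'$, then $\int_0^1(1-\mf M)\,U_F\overline{U_{F'}}\ll N^{1-1/300}$.
\end{lemma}

\begin{proof}
By \eqref{eq:classes}, at the cost of a factor $R^{14}$ we may replace the two sieve weights by single residue classes, to moduli $d$ and $d'$. Dissect the circle into Farey arcs of order $\lfloor X\rfloor$. On the arc around $r/q$ we have $\alpha=r/q+\beta$ with $|\beta|\ll1/(qX)$. There $\mf M(\alpha)=\one_{q\le Q}\,\psi(N\beta/Q)$, which does not depend on $r$. Apply \eqref{eq:poisson} to both sums. By \eqref{eq:trunc}, only $O(R^{12}H^4)$ pairs $(n,n')$ need be considered.

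For fixed $q$ and $\beta$, the point $r/q+\beta$ lies in the arc around $r/q$ precisely when the inverse $\bar r$ lies in a certain interval modulo $q$ (see \cite[Chapter 20]{IK}). At the cost of a factor $\log N$, the sum over $r$ is thus bounded by the largest of the complete sums
\[
\Sigma=\sumstar_{r\bmod q}\mc S(r,q,n)\,\overline{\mc S'(r,q,n')}\,e(h\bar r/q),\qquad h\in\ZZ .
\]
Write $q=q_1q_2$, where $q_1$ is the largest divisor of $q$ prime to $2aa'(a-a')dd'$. By the Chinese remainder theorem and the evaluation of quadratic Gauss sums, $\mc S(r,q,n)$ is the product of
\[
\Big(\frac{-1}{q_1}\Big)\frac1{q_1}\,e\Big(\frac{-r\bar q_2a+\bar rb}{q_1}\Big),
\]
for an integer $b$ independent of $r$, and a function of $r$ modulo $q_2$. The latter is at most $2a/q_2$, as in \eqref{eq:bounds}. The part of $\Sigma$ modulo $q_1$ is therefore $q_1^{-2}$ times a Kloosterman sum, one of whose arguments is the unit $\bar q_2(a'-a)$. We apply Weil's bound to it and sum trivially modulo $q_2$, obtaining
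\[
|\Sigma|\le N^{o(1)}H^2q^{-3/2}q_2^{1/2}.
\]
There are only $N^{o(1)}$ possible values of $q_2$. Hence
\[
\sum_{q\le Q}q^{-3/2}q_2^{1/2}\le N^{o(1)},\qquad \sum_{Q<q\le X}q^{-3/2}q_2^{1/2}\le N^{o(1)}Q^{-1/2}.
\]
Including the factors $a_1/\pi$ and $a_1'/\pi$, the integral over $\beta$ is
\[
\ll H^2X^4\int_{\RR}\frac{1-\one_{q\le Q}\,\psi(N\beta/Q)}{(1+N|\beta|)^2}\,d\beta .
\]
This is $O(N/Q)$ for $q\le Q$ and $O(N)$ otherwise. The total is at most
\[
N^{1+o(1)}R^{26}H^6Q^{-1/2}=N^{1+632\theta-1/200+o(1)}\ll N^{1-1/300}.\qedhere
\]
\end{proof}

The two lemmas give \eqref{eq:minor}, and Proposition \ref{prop:circle} follows.

\section{The singular series}\label{sec:series}

From here on, implied constants are independent of $w$, although the terms $o(1)$ may depend on it. All estimates are uniform in $F$. We write $B$ for a constant, depending on $\mc P$ and $k$, which may be enlarged from line to line. The number of prime factors of $q$ is denoted by $\varpi(q)$.

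\subsection{The sieve as an Euler product}

We use the Fourier method of \cite[Lemma 4.1]{Po}. Let $\mc J$ be either $\{1,\dots,k\}$ or $\{1,\dots,k\}\setminus\{i\}$, and let $l=|\mc J|$. Accordingly let $(\nu,I_{\mc J})$ be $(\nu_F,I)$ or $(\nu_F^{(i)},J_i)$. In the second case we set $t_i=0$ in $\Phi$. By Fourier inversion,
\[
\Phi(t)=\int_{\RR^l}\Psi(\xi)\prod_{j\in\mc J}e^{-(1+\mathrm i\xi_j)t_j}\,d\xi
\]
for a Schwartz function $\Psi$, where $\mathrm i=\sqrt{-1}$. Put $z_j=(1+\mathrm i\xi_j)/\log R$ and $z_j'=(1+\mathrm i\xi_j')/\log R$, and define
\[
\varphi_p(x)=\iota_p(x)\prod_{j\in\mc J}\big(1-\one_{p\mid L_j(x)}\,p^{-z_j}\big)\big(1-\one_{p\mid L_j(x)}\,p^{-z_j'}\big).
\]
Here $\iota_p(x)=0$ if $p\le w$ and $x\equiv0\pmod p$, and $\iota_p(x)=1$ otherwise. The function $\varphi_p$ is bounded and depends only on $x$ modulo $p$. If $g$ is a function of $x$ modulo $q$, the Chinese remainder theorem gives
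\begin{equation}\label{eq:euler}
\EE_x[\nu g]=\iint\Psi(\xi)\Psi(\xi')\ \EE_x\Big[g\prod_{p\mid q}\varphi_p\Big]\prod_{p\nmid q}\EE_x\varphi_p\ d\xi\,d\xi' .
\end{equation}
By Lemma \ref{lem:conics}(1) and (2),
\begin{align*}
\EE_x\varphi_p&=1-\frac1p\sum_{j\in\mc J}\big(p^{-z_j}+p^{-z_j'}-p^{-z_j-z_j'}\big)+O(p^{-2})\\
&=\big(1+O(p^{-2})\big)\prod_{j\in\mc J}\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}},
\end{align*}
the finitely many primes which are not regular being absorbed by the error terms. Since the $z_j,z_j'$ have positive real part, everything in \eqref{eq:euler} converges absolutely. The product over all $p$ of the last expression, without the factor $1+O(p^{-2})$, is
\[
\mc Z=\prod_{j\in\mc J}\frac{\zeta(1+z_j+z_j')}{\zeta(1+z_j)\zeta(1+z_j')}.
\]
We have $\zeta(1+z_j+z'_j)\ll\log R$. Also $1/\zeta(1+z_j)$ is $O(|z_j|)$ if $|z_j|\le1$, and is always $O(\log R)$. Consequently
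\begin{equation}\label{eq:eulerbound}
\prod_{p\nmid q}\EE_x\varphi_p\ll B^{\varpi(q)}|\mc Z|\ll B^{\varpi(q)}(\log R)^{-l}\prod_{j\in\mc J}(1+|\xi_j|)^2(1+|\xi_j'|)^2 .
\end{equation}

Let $\Lambda_W(n)=\frac W{\phi(W)}\one_{(n,W)=1}$, where $\phi$ is Euler's function.

\begin{lemma}\label{lem:sieve}
Let $g$ be a function of $x$ modulo $W$, bounded in terms of $W$. Then, as $N\to\infty$,
\[
(\log R)^{l}\,\EE_x[\nu g]=\big(1+O(1/w)\big)\,I_{\mc J}\ \EE_x\Big[\iota g\prod_{j\in\mc J}\Lambda_W(L_j)\Big]+o(1).
\]
\end{lemma}

\begin{proof}
Take $q=W$ in \eqref{eq:euler}. The integrand is $\Psi(\xi)\Psi(\xi')\mc Z$ times an Euler product which converges uniformly for $\operatorname{Re}z_j,\operatorname{Re}z_j'\ge0$. For fixed $\xi,\xi'$, this product tends to its value at $z=z'=0$, which is
\[
\EE_x\Big[\iota g\prod_{j\in\mc J}\Lambda_W(L_j)\Big]\prod_{p>w}\big(1+O(p^{-2})\big).
\]
Also $\mc Z\sim\prod_jz_jz_j'/(z_j+z_j')$. The lemma follows by dominated convergence from the identity
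\[
\iint\Psi(\xi)\Psi(\xi')\prod_{j\in\mc J}\frac{(1+\mathrm i\xi_j)(1+\mathrm i\xi_j')}{2+\mathrm i\xi_j+\mathrm i\xi_j'}\,d\xi\,d\xi'=I_{\mc J},
\]
which is obtained by differentiating the formula for $\Phi$, squaring and integrating.
\end{proof}

\subsection{Large denominators}

The next lemma says that the average over $F$ makes the weighted singular series converge in mean square. It is important that the power of $\log R$ is exactly the square of the one in Lemma \ref{lem:sieve}.

\begin{lemma}\label{lem:tail}
We have
\[
\sum_{q\le Q}q^\theta\sumstar_{r\bmod q}\Big|\EE_F\Big[\frac{a_1}a\,\sigma_F(r/q)\Big]\Big|^2\ll(\log R)^{-2(k-1)} .
\]
\end{lemma}

\begin{proof}
We first bound the local sums $\sigma_p(r/p^s)=\EE_x\varphi_p(x)e(rL(x)/p^s)$, for $s\ge1$ and $p\nmid r$. We claim that
\begin{equation}\label{eq:local}
\sigma_p(r/p^s)\ll(p^s,a^2)^{1/2}p^{-s}.
\end{equation}
With $\varphi_p$ replaced by $1$, this follows from \eqref{eq:diag} and the bound for Gauss sums in one variable. The same is true with $\varphi_p$ replaced by the indicator function of one class modulo $p$, as we see by detecting the class with additive characters. This settles the finitely many primes which are not regular.

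For regular $p$, the function $\varphi_p-1$ is supported on the origin and the curves $L_j=0$, $j\ne i$. If $s=1$, it contributes $O(1/p)$. If $s\ge2$, a class $x_0$ modulo $p$ contributes nothing unless $\nabla f(x_0)\equiv0$. This forces $x_0\equiv0$ if $p\nmid a$, and $L(x_0)\equiv0$ if $p\mid a$. By Lemma \ref{lem:conics}(2), only $O(1)$ such classes meet the support of $\varphi_p-1$. This proves \eqref{eq:local}.

Now take two circles $F,F'$, each with its own parameters $z,z'$, and put
\[
D=aa'(a-a')(a-2a')(2a-a').
\]
If $p$ is regular and $p\nmid D$, we can do better for $s=1$. Let $u(b)=p\,\EE_x[\varphi_p\one_{L\equiv b}]-\EE_x\varphi_p$. By Lemma \ref{lem:conics}, we have $u(b)\ll1/p$ for $b\not\equiv-a,-2a$, and $u(b)\ll1$ always. The exceptional residues for $F$ and $F'$ are disjoint, so Parseval's formula gives
\[
\sumstar_{r\bmod p}\sigma_p(r/p)\overline{\sigma_p'(r/p)}=\frac1p\sum_{b\bmod p}u(b)\overline{u'(b)}\ll p^{-2}.
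\]
Combining these estimates with \eqref{eq:euler} and \eqref{eq:eulerbound}, we find that
\[
\sumstar_{r\bmod q}\sigma_F(r/q)\overline{\sigma_{F'}(r/q)}\ll(\log R)^{-2(k-1)}\gamma(q),
\]
where $\gamma$ is the multiplicative function with $\gamma(p)=Bp^{-2}$ for $p\nmid D$, and
\[
\gamma(p^s)=B\,(p^s,a^2)^{1/2}(p^s,a'^2)^{1/2}p^{-s}
\]
in all other cases. It remains to show that $\EE_{F,F'}\sum_{q\le Q}q^\theta\gamma(q)\ll1$.

First let $q\le Y$. For fixed $G$ and $G'$, the number $\gamma(q)$ depends only on $y,y'$ modulo $q$. Their distribution is at most a constant times the uniform one, under which the different primes are independent. Under the uniform distribution, \eqref{eq:roots} gives $\PP(p\mid D)\ll1/p$ and
\[
\EE\,(p^s,a^2)^{1/2}\ll\sum_{0\le n\le\lceil s/2\rceil}p^{\min(n,s/2)-\lceil n/2\rceil}.
\]
The right side is $O(1)$ for $s=2$, is $O(p^{1/2})$ for $s=3$, and is $O(sp^{s/4})$ in general. For $s=1$, the events $p\mid a$ and $p\mid a'$ are independent and have probability $O(1/p)$. It follows that
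\[
\EE\gamma(p)\ll p^{-3/2},\qquad \EE\gamma(p^s)\ll s^2p^{-\max(2,s/2)}\quad(s\ge2).
\]
So the range $q\le Y$ is bounded by a convergent Euler product.

Now let $Y<q\le Q$, and suppose that $D\ne0$. We always have $p^{s/2}\gamma(p^s)\le B\,p^{\min(v_p(a),v_p(a'))}$, and there are $N^{o(1)}$ integers up to $Q$ composed of primes dividing $D$. For $p\nmid D$ we have $\sum_{s\ge1}p^{s/2}\gamma(p^s)\ll1/p$. Hence
\[
\sum_{Y<q\le Q}q^\theta\gamma(q)\le Y^{-2/5}\sum_{q\le Q}q^{1/2}\gamma(q)\le N^{o(1)}Y^{-2/5}\gcd(a,a').
\]
By \eqref{eq:crude}, the mean of $\gcd(a,a')$ is at most $\EE_F\sum_{e\mid a}e\,\PP_{F'}(e\mid a')\le N^{o(1)}R$. Since $Y=R^{50}$, these pairs contribute $o(1)$.

If $D=0$, then $\gamma(p^s)\le B$ for $p\mid aa'$ and $\gamma(p^s)\le Bp^{-s}$ otherwise, so $\sum_{q\le Q}q^\theta\gamma(q)\le N^{o(1)}R$. By \eqref{eq:crude} this case has probability at most $N^{o(1)}Y^{-2}$, and it too contributes $o(1)$.
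\end{proof}

We combine this with Bourgain's restriction theorem (\cite[(4.39)]{Bo1}; see also \cite[Theorem 2.1]{Gr}). It implies that for every $s>2$, uniformly over all sets $S$ of primes up to $2N$,
\[
\int_0^1|\widehat\rho(\alpha)|^s\,d\alpha\ll_sN^{s-1}.
\]

\begin{lemma}\label{lem:large}
The terms with $q>w$ in Proposition \ref{prop:circle} contribute $O\big(w^{-\theta/4}N(\log R)^{1-k}\big)$, even when they are summed in absolute value.
\end{lemma}

\begin{proof}
Let $Q_1\le Q$. The reduced fractions with denominator at most $2Q_1$ are $1/N$-separated, and $\widehat\rho$ is a trigonometric polynomial of degree at most $2N$. By the Marcinkiewicz--Zygmund inequality, the sum of $|\widehat\rho|^s$ over these fractions is $\ll_s N\int|\widehat\rho|^s\ll_sN^s$. H\"older's inequality, with $s$ close to $2$, gives
\[
\sum_{q\le2Q_1}\ \sumstar_{r\bmod q}|\widehat\rho(r/q)|^2\ll Q_1^{\theta/2}N^2 .
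\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:tail}, the terms with $Q_1<q\le2Q_1$ contribute $O(Q_1^{-\theta/4}N(\log R)^{1-k})$. Now sum over $Q_1=w,2w,4w,\dots$.
\end{proof}

\subsection{Small denominators}

The remaining terms see only the distribution of $S$ modulo $W$, which may be very uneven. We must show that $S$ cannot be concentrated in residue classes of small weight, and we must do so with a constant independent of $k$.

Let $\mc U$ be the set of units modulo $W$ which are congruent to $c$ modulo $24$. For a function $\lambda$ on $\ZZ/W\ZZ$, put
\[
\mf S[\lambda]=\EE_F\EE_x\Big[\iota(x)\,\lambda(L_i(x))\prod_{j=1}^k\Lambda_W(L_j(x))\Big],\qquad \mf S=\mf S[1].
\]

\begin{lemma}\label{lem:small}
For large $N$ we have $\mf S\asymp1$. There is an absolute constant $c_1>0$ such that
\[
\mf S[\lambda]\ge c_1\varepsilon^2\,\mf S-o(1)
\]
for every function $0\le\lambda\le2$ whose mean on $\mc U$ is at least $\varepsilon$.
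\end{lemma}

\begin{proof}
It is enough to prove this for each fixed $G\in\mc G$, with uniform estimates, averaging over $y$ alone. Two primitive vectors which are congruent modulo $q$ can be completed to bases which are congruent modulo $q$. So by \eqref{eq:petal}, the polynomials $L_1,\dots,L_k$ modulo $q$ depend only on $y$ modulo $q$, up to a common invertible linear change of the variable $x$. As $N\to\infty$, the vector $y$ becomes equidistributed among the classes modulo $W$ which are nonzero modulo every $p\le w$. With an error $o(1)$, we may suppose that it has exactly this distribution. The different primes are then independent.

For $p^s\,\|\,W$ and a unit $b$, let
\[
h_p(b)=p^s\,\PP_{y,x}\big(x\not\equiv0 \bmod p,\ \ p\nmid L_1(x)\cdots L_k(x),\ \ L(x)\equiv b\bmod p^s\big),
\]
and put $h=\prod_{p\le w}h_p$. Then, with the average taken over all units $b$ modulo $W$,
\begin{equation}\label{eq:Sh}
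\mf S[\lambda]=\big(W/\phi(W)\big)^{k-1}\,\EE_b\,\lambda(b)h(b).
\end{equation}
If $p$ is odd, $x\not\equiv0$ and $L(x)\not\equiv0$, then $\nabla f(x)\not\equiv0\pmod p$ by \eqref{eq:diag}. So for odd $p$, Hensel's lemma allows us to compute $h_p$ with $s=1$.

We claim that, for $b\in\mc U$ and with absolute implied constants,
\begin{equation}\label{eq:hp}
h_p(b)\gg1\ \text{ for all } p,\qquad
h_p(b)=\begin{cases}1+O(1/p),&5\le p\le k^3,\\ 1+O(k/p),&p>k^3.\end{cases}
\end{equation}
Let $p\ge5$. By \eqref{eq:roots}, the residue of $a$ avoids $0$, $-b$ and $-b/2$ with probability $1-O(1/p)$. In that case $L(x)=b$ has $p-\chi(p)$ solutions, all nonzero. None of them is a zero of any $L_j$ if $p\le k^3$, by Lemma \ref{lem:tuple}(3), and at most $4k$ of them are if $p>k^3$, by Lemma \ref{lem:conics}(3). In every case there are at most $2p$ solutions. This proves the asymptotic formulas.

They imply the lower bound for $p$ larger than an absolute constant. Since $k$ is large, the remaining primes divide $M$. If such a prime is odd, it suffices to find one $y$ with $a\not\equiv0,-b$. For $p\ge5$ this is possible because, by \eqref{eq:diag}, the residue of $a$ takes at least three values. For $p=3$, Lemma \ref{lem:24} provides a $y$ with $a\not\equiv0$, and then $a\equiv c\equiv b$.

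For $p=2$, Lemma \ref{lem:24} shows that $a$ is even with probability at least $1/3$. It also shows that for even $a$ we have $L(x)\equiv c\pmod8$ with probability at least $1/64$. On this event $f(x)$ and all the $L_j(x)$ are odd. The event is preserved when $x$ is multiplied by an odd number, and this multiplies $f(x)$ by an arbitrary unit congruent to $1$ modulo $8$. So on this event $L(x)$ is uniformly distributed in the class $c$ modulo $8$, and $h_2(b)\ge1/24$. This proves \eqref{eq:hp}.

We have
\[
\mf S=\prod_{p\le w}\Big(1-\frac1p\Big)^{-k}\,\PP_{y,x}\big(x\not\equiv0 \bmod p,\ \ p\nmid L_1(x)\cdots L_k(x)\big).
\]
Each factor is bounded below by \eqref{eq:hp}, and is $1+O(p^{-2})$ by Lemma \ref{lem:conics}. Hence $\mf S\asymp1$.

For a positive function $v$ we have $\EE[v]\,\EE[1/v]=1+\EE_{b,b'}\frac{(v(b)-v(b'))^2}{2v(b)v(b')}$. Applying this to $h_p$ for $p\ge5$, and noting that $h_2$ and $h_3$ have mean at most $2$ on the units, we obtain from \eqref{eq:hp} that
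\[
\EE_b[h]\ \EE_{b\in\mc U}[1/h]\ll\prod_{5\le p\le k^3}\big(1+O(p^{-2})\big)\prod_{p>k^3}\big(1+O(k^2p^{-2})\big)\ll1,
\]
with absolute constants. By the Cauchy--Schwarz inequality,
\[
\varepsilon^2\le\big(\EE_{b\in\mc U}\lambda\big)^2\le2\,\EE_{b\in\mc U}[\lambda h]\ \EE_{b\in\mc U}[1/h].
\]
Since $\mc U$ contains one eighth of the units, we conclude that $\EE_b[\lambda h]\ge c_1\varepsilon^2\,\EE_b[h]$ with $c_1$ absolute. Now use \eqref{eq:Sh}.
\end{proof}

\section{Constellations in dense sets of primes}\label{sec:proofs}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Proposition \ref{prop:circle} and Lemmas \ref{lem:sieve} and \ref{lem:small}, for large $w$ and $N$ we have
\begin{equation}\label{eq:Z}
N(\log R)^{-k}\ll Z\le5\,I\,\mf S\,N(\log R)^{-k}.
\end{equation}

We turn to $Z_i$. Put $\rho_W(b)=\frac WN\sum_{n\equiv b\,(W)}\rho(n)$. By the prime number theorem for the fixed modulus $W$, we can write $\rho_W=\lambda\Lambda_W$, where $0\le\lambda\le2$ and $\lambda$ is supported on $\mc U$. Its mean on $\mc U$ is at least $\varepsilon$. The terms with $q\mid W$ in Proposition \ref{prop:circle} add up to
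\[
N\,\EE_F\Big[\frac{a_1}{a_i}\,\EE_x\,\nu_F^{(i)}(x)\rho_W(L_i(x))\Big]\ \ge\ \frac N2\,\EE_F\EE_x\,\nu_F^{(i)}(x)\rho_W(L_i(x)).
\]
All the other terms have $q>w$. Lemmas \ref{lem:sieve}, \ref{lem:large} and \ref{lem:small} therefore give
\[
Z_i\ge N(\log R)^{1-k}\Big(\tfrac12c_1\varepsilon^2J_i\,\mf S-O(w^{-\theta/4})-o(1)\Big).
\]
Let $n(F,x)$ be the number of indices $i$ with $L_i(x)\in S$. We sum over $i$ and use \eqref{eq:maynard}, \eqref{eq:Z} and $\log R=\theta\log N$. For $w$ large, and then $N$ large, we get
\[
\sum_{F,x}\omega(F,x)\,n(F,x)\ge\frac{Z_1+\dots+Z_k}{\log 2N}\ge\frac{c_1\theta}{40}\,\varepsilon^2(\log k)\,Z .
\]
The right side is at least $mZ$ if $A$ is a large enough absolute constant. Since $n(F,x)\le k$, the pairs with $n(F,x)\ge m$ have total weight at least $Z/k$.

We must discard the pairs with $x$ not primitive, which do not correspond to circles. Such an $x$ has weight zero unless it is divisible by a prime $p>w$. For $w<p\le R$, Poisson summation as in Section \ref{sec:circle} shows that the multiples of $p$ have weight
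\[
N\Big(\int V\Big)\EE_F\EE_x\big[\nu_F\one_{x\equiv0\,(p)}\big]+O(1).
\]
By \eqref{eq:euler} and \eqref{eq:eulerbound}, this is $O(p^{-2}N(\log R)^{-k})$. For $p>R$ there are $O(X^2/p^2)$ nonzero multiples of $p$ in the support, so by \eqref{eq:pointwise} all these primes together account for weight at most $N^{1+o(1)}/R$. The total is $O(Z/w)+o(Z)$, which is less than $Z/(3k)$ if $w$ is large enough.

Suppose that a proper subvariety of $\mc X$ is also given. For each $F$, the closure of $\{F[x]:x\in\CC^2\}$ is an irreducible surface in $\mc X$. It spans the affine hyperplane which expresses tangency to $F$, so different circles give different surfaces. The subvariety contains only finitely many surfaces, and so for large $N$ it contains none of those with $F\in\mc F$. For each such $F$, the vectors $x$ with $F[x]$ in the subvariety then lie on a curve of bounded degree. There are $O(X)$ of them in the support, and their total weight is at most $N^{o(1)}HX=o(Z)$.

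The pairs which remain have weight at least $Z/(2k)$. By \eqref{eq:sizes}, \eqref{eq:pointwise} and \eqref{eq:Z}, their number is at least $N^{1-o(1)}R^{0.3}$. Each gives a circle $C=F[x]\subset\Delta_1$ of the required kind. A circle arises at most $18$ times, since $F$ is a parent of $C$, $G$ is a parent of $F$, and $x$ is determined up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $N$, the primes $p\in S$ with $p>\varepsilon N/4$ satisfy $\sum\log p\ge\varepsilon N/2$. Divide them among the intervals $[N/2^{j+1},N/2^j]$ and the eight reduced classes modulo $24$. We find $N_1\ge\varepsilon N/8$ and an admissible class such that the primes of $S$ in $[N_1,2N_1]$ and in that class satisfy $\sum\log p\ge\varepsilon N_1/16$.

Apply Proposition \ref{prop:main} to these primes, with $k=\lceil\exp(256Am\varepsilon^{-2})\rceil$, and put $K=4kM$. Since $\log M=O(k^3)$ with an absolute constant, $K$ has the stated size and does not depend on $\mc P$. For each circle $C$ obtained, let $j$ be the largest index with $\kappa_j(C)\in S$. By Lemma \ref{lem:tuple}(1) and (2), the circle $g_jC$ has the property in the theorem. The map $C\mapsto g_jC$ is at most $k$-to-one, so we obtain at least $N_1^{1+\theta/4}/k\ge N^{1+\eta}$ circles.
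\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zariski}]
For some $\varepsilon>0$ and some class $c$, the hypothesis of Proposition \ref{prop:main} holds for subsets of $S$ along a sequence $N\to\infty$. Fix $k$ accordingly. The circles with $\kappa_j(C)\in S$ for at least $m$ values of $j$ then lie in no proper subvariety of $\mc X$. As $\mc X$ is irreducible, the same holds for one fixed set of $m$ indices. We take $h_1,\dots,h_m$ to be the corresponding $g_j$.
\end{proof}

\subsection{What remains open}

The method has three limitations. First, as with bounded gaps between primes, it does not say which $m$ of the $k$ positions are prime, so it does not prove the conjecture of \cite{BGS} for a tuple named in advance. Second, $K$ depends on $\varepsilon$. One expects a single $K(m)$ to serve for every sufficiently large admissible prime, but already for $m=1$ this is the local-global conjecture for primes, which we do not prove. Third, the circles of a constellation are close along an orbit of $T$, and need not be tangent. Their words differ in a bounded initial segment. The corresponding statement for words differing in a bounded final segment is not covered by our argument.

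\end{document}
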